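\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}

\title{On-Shell Diagrams Without Boundaries: the Limits of the Edge-Removal Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We present reduced on-shell diagrams that have no removable edge. For every $p\geq2$ we construct a connected top-dimensional diagram in which the deletion of any edge lowers the dimension by at least $p$. From these we obtain arbitrarily large families of connected reduced diagrams which have one and the same boundary, although their on-shell varieties are different Schubert varieties. This disproves the conjectures of Bourjaily, Franco, Galloni and Wen that an on-shell variety is determined by its boundaries, and up to relabeling and parity by its stratification graph. It also disproves the classification criterion of the package \texttt{bipartiteSUSY}. Finally, we identify the singular loci of the on-shell form of any reduced diagram, including those which the stratification misses.}

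\begin{document}
\maketitle

\section{Introduction}

A graphical method is most powerful when it can replace the geometry altogether, so that two objects may be compared by comparing their pictures. Since this step is often taken on the strength of examples, it is important to know where it stops being valid.

Planar on-shell diagrams of $\mathcal N=4$ SYM are a case in which it works perfectly \cite{Post,ABCGPT}. A reduced planar diagram parametrizes a cell of the positive Grassmannian. Its removable edges give the boundaries of the cell, which are the poles of the on-shell form, and repeated removal leads all the way down to points.

The same procedure was carried over to non-planar diagrams in \cite{FGM,FGPW,BFGW}, where its output is called the \emph{stratification}. In order to decide when two strata are the same, Bourjaily, Franco, Galloni and Wen proposed two conjectures \cite[\S2.4]{BFGW}:
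\begin{itemize}
\item[(A)] Two on-shell varieties are identical if and only if they have the same collection of boundaries.
\item[(B)] Two on-shell varieties with isomorphic stratification graphs are equivalent, i.e.\ identical up to relabeling and parity.
\end{itemize}
Their classification of the on-shell varieties of $G(3,6)$ is conditional on both. Galloni's package \texttt{bipartiteSUSY} \cite{Gal} implements their method for arbitrary graphs. Its documentation \cite[\S4.6]{Gal} offers isomorphism of stratification graphs as a complete test of equivalence, and records the conjecture that the stratification is the singularity structure of the on-shell form.

Several departures from planar behavior are known. Poles need not be Pl\"ucker coordinates \cite{FGPW}. In $G(3,6)$ there is a top-dimensional diagram with only three removable edges, and another whose form contains a square root \cite{BFGW}. For MHV diagrams \cite{MHV}, square moves must be supplemented by sphere moves \cite{CEGM}, and these two moves then suffice \cite{LOST}. Sphere moves preserve the variety and its form, so they are compatible with (A) and (B). Mathematical foundations for arbitrary graphs were recently given in \cite{LPST}. To our knowledge neither conjecture has been settled for connected diagrams.\footnote{For disconnected diagrams, (B) can be evaded by applying parity to one component only. This is why we insist on connected examples.}

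The aim of this paper is to show that both are false, and to describe what the stratification overlooks. We prove the following:
\begin{itemize}
\item For every $p\geq2$ there is a connected, reduced, top-dimensional diagram in which deleting any edge lowers the dimension by at least $p$. Its stratification is a single node (Theorem~\ref{thm:none}).
\item For every $m$ there are $m$ pairwise inequivalent connected reduced diagrams, of equal dimension and in the same Grassmannian, with the same non-empty set of boundaries. Hence (A) and (B) fail (Theorem~\ref{thm:same}).
\item Removable edges always account for the poles of the on-shell form along divisors. The complete list of singular loci consists of the varieties of \emph{all} proper subgraphs, reduced or not (Theorem~\ref{thm:loci}).
\end{itemize}
The first two items are the main results, and the third is an application of standard toric geometry which explains them. No computer calculation is used.

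\section{Setting Up}

\subsection{Diagrams and Their Boundaries}

An on-shell diagram $\Ga$ is a bipartite graph with $n$ univalent external nodes. A perfect matching covers each internal node exactly once, and edges which occur in no perfect matching are discarded. The matching polytope is cut out by $x_e\geq0$ and by the equations $\sum_{e\ni v}x_e=1$ at the internal nodes. Its faces are therefore obtained by deleting edges, and we identify a face with the corresponding subgraph \cite{PSW}.

Let $T_\Ga$ be the torus of complex edge weights modulo rescalings at internal nodes. Its dimension $d(\Ga)$, the number of loop variables, equals that of the matching polytope. The boundary measurement $T_\Ga\dashrightarrow G(k,n)$ has Pl\"ucker coordinates
\begin{equation}\label{eq:plucker}
\Delta_I=\sum_{\mu\text{ with source set }I}\pm\prod_{e\in\mu}x_e ,
\end{equation}
where $\mu$ runs over perfect matchings \cite{FGPW,LPST}. The signs will play no role. We write $X_\Ga$ for the closure of the image. Deleting an edge sets its weight to zero in \eqref{eq:plucker}, so a subgraph has its variety inside $X_\Ga$. The on-shell form $\omega_\Ga$ is the product of the $d\log$'s of a basis of loop variables.

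Following \cite{BFGW}, $\Ga$ is \emph{reduced} if $\dim X_\Ga=d(\Ga)$. A \emph{boundary} of a reduced diagram is a facet which is again reduced, and the edges deleted to reach it are \emph{removable}. Two diagrams are \emph{identical} if a birational change of loop variables matches their boundary measurements and, up to sign, their forms. In particular they have the same $X_\Ga$, which is all that our counterexamples use. The \emph{stratification graph} has a node for $\Ga$ and for each iterated boundary, with identical diagrams merged, and an arrow from each node to its boundaries.

\subsection{Diagrams from Networks}

A \emph{network} is a directed graph without parallel arrows whose nodes are arranged in layers, with every arrow pointing to a later layer. The first layer consists of $k$ sources and the last of $n-k$ sinks. The other nodes are called \emph{inner}. The network is \emph{ample} if each non-source has at least two predecessors in the preceding layer, and each non-sink has at least two successors in the next layer.

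To obtain a diagram, replace each inner node $v$ by a black node $v^-$ and a white node $v^+$, joined by an edge $m_v$. A source $v$ becomes a white node $v^+$ with an external edge $m_v$, and a sink becomes a black node $v^-$ with an external edge $m_v$. An arrow $u\to v$ becomes an edge joining $u^+$ to $v^-$.

Perfect matchings then correspond to families of node-disjoint paths from sources to sinks: the matching consists of the arrows on the paths, and of the edges $m_v$ for the nodes off them. The empty family gives an acyclic perfect orientation with path matrix $(\mathbf 1_k\,|\,C)$, where
\begin{equation}\label{eq:path}
C_{ij}=\sum_{\text{paths }i\to j}\ \prod_{\text{arrows }e}x_e\prod_{\text{nodes }v}\frac1{m_v}.
\end{equation}
By the Lindstr\"om--Gessel--Viennot lemma, its minors are the sums \eqref{eq:plucker} divided by $\prod_v m_v$. Except when deleting one of them, we rescale all the $m_v$ to $1$.

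\begin{lemma}\label{lem:count}
The diagram of an ample network has
$d(\Ga)=\#\text{arrows}-\#\text{inner nodes}$.
Deleting any one edge gives a facet in which all other edges survive.
\end{lemma}

\begin{proof}
Every edge occurs in a matching. The equations at the internal nodes are independent, because every component has an external edge. Hence $d(\Ga)$ is the number of edges minus the number of internal nodes, which is the stated value.

Suppose that an arrow $e$ is deleted. The empty family still uses every $m_v$. By ampleness any other arrow extends, layer by layer, to a source--sink path avoiding $e$.

Suppose that $m_v$ is deleted, so that families must pass through $v$. Any other $m_w$ is used by a path through $v$ which avoids $w$. Given an arrow, choose a source--sink path $\pi$ containing it. If $\pi$ misses $v$, add a path through $v$ disjoint from $\pi$, which exists because $\pi$ has at most one node in each layer.

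In both cases all other edges survive, so the resulting proper face has dimension $d(\Ga)-1$.
\end{proof}

For our diagrams it is thus immaterial whether removability is defined through single edges \cite{BFGW} or through equivalence classes of edges \cite{Gal}.

\subsection{The Cost of Deleting an Edge}

The \emph{pattern} $\Pi$ of a network is the set of source--sink pairs $(i,j)$ joined by a path. Let $V_\Pi$ be the space of matrices supported on $\Pi$. For a node $v$, let $I_v$ be the set of sources from which $v$ can be reached and $J_v$ the set of sinks reachable from $v$, allowing paths of length zero. Then $I_v\times J_v\subset\Pi$.

\begin{lemma}\label{lem:cost}
Let $\Ga$ be the diagram of an ample network, and let $p\geq 2$.
\begin{itemize}
\item[(i)] If there are $p$ pairs in $\Pi$ all of whose paths use the arrow $e$, then $\dim X_{\Ga-e}\leq|\Pi|-p$.
\item[(ii)] If $I_v\times J_v$ lies in a rectangle $I'\times J'\subset\Pi$ with $|I'|+|J'|\geq|I_v|+|J_v|+p-1$, then $\dim X_{\Ga-m_v}\leq|\Pi|-p$.
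\end{itemize}
\end{lemma}

\begin{proof}
In case (i), setting $x_e=0$ makes $p$ further entries of $C$ vanish.

In case (ii), separate the paths through $v$ from the others:
\[
C=C_0+\frac1{m_v}\,u\,w^{T}.
\]
Here $C_0\in V_\Pi$, and for generic weights $u$ and $w$ are non-zero vectors supported on $I_v$ and $J_v$. As $m_v\to0$, the row space of $(\mathbf 1|C)$ tends to
\[
\Lambda=\{(y^T,\,y^TC_0):\ y^Tu=0\}+\C\,(0,\,w^T).
\]
This plane is unchanged if $u$ or $w$ is rescaled, or if $ua^T+bw^T$ is added to $C_0$. For $a$ supported on $J'$ and $b$ supported on $I'$, the added matrices form a subspace of $V_\Pi$ of dimension $|I'|+|J'|-1$. The planes $\Lambda$ therefore fill a variety of dimension at most
\[
(|I_v|-1)+(|J_v|-1)+|\Pi|-(|I'|+|J'|-1)\leq|\Pi|-p.\qedhere
\]
\end{proof}

We therefore want a network whose matrix $C$ fills $V_\Pi$ with no variables to spare, while every arrow is indispensable to several entries.

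\section{Building Blocks}

A \emph{$p$-block with $g$ sites} is a network with $pg$ sources and $pg$ sinks, divided into $g\geq2$ \emph{sites} of $p$ sources and $p$ sinks each. A path, or a matrix entry, is called \emph{private} if its source and sink belong to the same site. We require:
\begin{itemize}
\item[(B1)] Arrows join consecutive layers. Each source and each sink meets one arrow, and each inner node has at least two predecessors and two successors. Every source is joined to every sink by exactly one path.
\item[(B2)] Every arrow lies on at least $p$ private paths.
\item[(B3)] The $p^2g$ private entries are algebraically independent.
\item[(B4)] $\#\text{arrows}-\#\text{inner nodes}=p^2g+g-1$.
\end{itemize}

By (B1), the entries of the block's matrix are monomials $M_{ij}=u_iW_{ij}v_j$. Here $u_i$ and $v_j$ are the weights of the arrows at the source and the sink, and $W_{ij}$ involves only arrows between inner nodes. The $u_i$ and $v_j$ can give arbitrary values to one row and one column of each site. Thus (B3) says that the $(p-1)^2$ cross-ratios of $W$ in each site, taken over all sites, are multiplicatively independent. Note also that (B2) is automatic for the arrows at sources and sinks.

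\paragraph{\textit{Example.}}
We shall first give a $2$-block with $6$ sites. Its first inner layer has three nodes $a$, the three ways of splitting $\{1,2,3,4\}$ into two pairs. Its second has four nodes $b=1,\dots,4$, and all twelve arrows $a\to b$ are present. There is one site for each pair $\{b,b'\}$. Its sinks are attached to $b$ and $b'$, and its sources to the two splittings $a,a'$ which separate $b$ from $b'$.\footnote{The sites are the faces of the classical quadrangulation of the projective plane by $K_{3,4}$.}

Property (B1) is clear. The arrow $a\to b$ lies on a private path of both sites $\{b,b'\}$ with $b'$ on the other side of $a$, which is (B2). There are $36$ arrows and $7$ inner nodes, and $29=4\cdot6+5$ gives (B4).

The cross-ratio of a site has exponent vector $(e_a-e_{a'})\otimes(e_b-e_{b'})$. Let $s_a\in\{\pm1\}^4$ be a sign vector describing the splitting $a$. Complementary pairs are separated by the same $a,a'$, and their two vectors $e_b-e_{b'}$ span the same plane as $s_a$ and $s_{a'}$. So the six exponent vectors span the same space as the six vectors $(e_a-e_{a'})\otimes s_a$ with $a\neq a'$. These are independent because the three $s_a$ are, and (B3) follows.

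\begin{lemma}\label{lem:block}
A $p$-block exists for every $p\geq2$.
\end{lemma}

\begin{proof}
We use the butterfly network familiar from the fast Fourier transform. Put $L=p+1$ and take inner layers $0,\dots,L$, each a copy of $\Z_p^L$. The arrows of \emph{stage} $r$ go from layer $r-1$ to layer $r$, and join all pairs of words which agree outside position $r$. There is a unique path from $a$ in layer $0$ to $b$ in layer $L$, and its arrow at stage $r$ is labeled by $(b_{\leq r};a_{\geq r})$.

\emph{The sites.} We take one site for each $1\leq s\leq t\leq L$ and each choice of $b_{<s}$ and $a_{>t}$. Its sources are attached to the $p$ words $a$ obtained by varying $a_t$, and its sinks to the $p$ words $b$ obtained by varying $b_s$. The remaining letters $a_{<t}$ and $b_{>s}$ are constant on the site. For $s<t$ we set them to zero. For $s=t$ we fix them by
\begin{equation}\label{eq:shift}
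a_r-b_r=\delta_{t,r}\qquad\text{for all }r\neq t .
\end{equation}
Here the constants are chosen so that, for each $r$, the $p$ values $\delta_{t,r}$ with $t\neq r$ run through $\Z_p$.

\emph{(B1).} For each $t$, the sites with $s=t$ attach one source to every node of layer $0$ and one sink to every node of layer $L$. Since $L\geq3$, all the degree conditions hold.

\emph{(B2).} For each $t$, the private paths of the sites with $s=t$ are all the pairs $(a,b)$ satisfying \eqref{eq:shift}. Given an arrow $(b_{\leq r};a_{\geq r})$, choose $t\neq r$ with $\delta_{t,r}=a_r-b_r$. A path through this arrow has one free letter in each position other than $r$. The equations \eqref{eq:shift} fix all of them except the one in position $t$, leaving $p$ private paths.

\emph{(B3).} Logarithms of the inner weights produce all functions of the form
\[
f(a,b)=\sum_r f_r(b_{\leq r};a_{\geq r}).
\]
The logarithms of the cross-ratios of a site $S$ are the mixed differences
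\[
D_{S,\alpha,\beta}f=f(\alpha,\beta)-f(0,\beta)-f(\alpha,0)+f(0,0),\qquad\alpha,\beta\in\Z_p\setminus\{0\},
\]
where we display only the letters $a_t$ and $b_s$. Let $\chi_{S,\alpha,\beta}$ be the indicator function of the conditions that $a_t=\alpha$, that $b_s=\beta$, and that $b_{<s}$ and $a_{>t}$ take the values labeling $S$. It depends only on $b_{\leq s}$ and $a_{\geq t}$, and so has the permitted form because $s\leq t$.

If a site $S'$ has indices $(s',t')$, then $D_{S',\alpha',\beta'}\chi_{S,\alpha,\beta}$ vanishes unless $s'\leq s$ and $t'\geq t$. When $(s',t')=(s,t)$, it equals $1$ if $(S',\alpha',\beta')=(S,\alpha,\beta)$ and $0$ otherwise. Ordered by $t-s$, this matrix is unitriangular, so the cross-ratios are independent.

\emph{(B4).} The number of sites is $g=\sum_{j=1}^Ljp^{j-1}$, which satisfies
\[
(p-1)^2g=Lp^{L+1}-(L+1)p^L+1 .
\]
The number of arrows minus the number of inner nodes is therefore
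\[
2pg+Lp^{L+1}-(L+1)p^L=p^2g+g-1.\qedhere
\]
\end{proof}

\section{Diagrams Without Boundaries}

A block has $g-1$ more variables than private entries. We shall superpose many blocks in one matrix so that private entries never overlap, while the spare variables exactly fill the positions where the other entries accumulate. The placement pattern is borrowed from the coded caching scheme of Maddah-Ali and Niesen \cite{MN}; see \cite{YTCC,STD} for its interpretation as a decomposition into induced matchings.

\paragraph{The network.}
Fix a $p$-block with $g$ sites, and put $K=p^2g+g-1$ and $[K]=\{1,\dots,K\}$. The network $N_p$ has
\begin{itemize}
\item sources $(x,\epsilon)$, with $x\in[K]$ and $\epsilon\in[p]$;
\item sinks $(F,\eta)$, with $F\subset[K]$, $|F|=g-1$ and $\eta\in[p]$;
\item one copy of the block, with its own inner nodes, for each $Q\subset[K]$ with $|Q|=g$.
\end{itemize}
The sites of copy $Q$ are labeled in any way by the elements $x\in Q$. Site $x$ uses the sources $(x,\cdot)$ and the sinks $(Q\setminus x,\cdot)$. The network is ample, and $C$ is the sum of the matrices of the copies.

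There are two kinds of position $((x,\epsilon),(F,\eta))$ in $C$. If $x\notin F$, the only copy containing both the source and the sink is $Q=F\cup x$, and it places a private entry there. We call such a position \emph{private}. If $x\in F$, the position receives a non-private entry from each of the $K-g+1=p^2g$ copies $Q\supset F$. We call it \emph{shared}.

\begin{theorem}\label{thm:none}
For every $p\geq2$, the diagram $\Ga_p$ of $N_p$ is connected and reduced, and $X_{\Ga_p}$ is the whole Grassmannian. Deleting any edge lowers the dimension by at least $p$. In particular, $\Ga_p$ has no removable edge.
\end{theorem}

\begin{proof}
Every source is joined to every sink, so the diagram is connected and $\Pi$ is the full matrix. We have $k=pK$ and $n-k=p\binom K{g-1}$. Since $\binom Kg=p^2\binom K{g-1}$, Lemma~\ref{lem:count} and (B4) give
\[
d(\Ga_p)=K\binom Kg=k(n-k).
\]
To prove that $\Ga_p$ is reduced and top-dimensional, it remains to show that the differential of $C$ is surjective for generic weights.

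By (B3), the differential maps onto the private coordinates. Now multiply the source arrows of site $x$ in copy $Q$ by $\tau$, and its sink arrows by $\tau^{-1}$. This fixes every private entry. Its derivative at $\tau=1$ is a vector $\xi_{Q,x}$ supported on shared positions, equal to the non-private entries of copy $Q$ in the rows of site $x$, minus those in the columns of site $x$. It suffices to show that the $\xi_{Q,x}$ span the shared coordinates. They are polynomial in the arrow weights, so we may check this at a single point, at which some weights may vanish.

Join each $Q$ to all triples $(F,\epsilon,\eta)$ with $F\subset Q$ and $|F|=g-1$. This bipartite graph is regular of degree $p^2g$ on both sides, so it has a perfect matching by K\"onig's theorem. In the copy $Q$ matched to $(F,\epsilon,\eta)$, give weight $1$ to the inner arrows, to the arrow into $(F,\eta)$, and to the arrows out of $(x,\epsilon)$ for $x\in F$. Give weight $0$ to its other arrows.

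The only non-zero entries of this copy are then at $((x,\epsilon),(F,\eta))$ with $x\in F$, and $\xi_{Q,x}$ is the unit vector at that position. Every triple is matched, so every shared position is obtained. This proves surjectivity.

Finally we delete an edge. By (B2), an arrow lies on the unique path to each of at least $p$ private positions, so Lemma~\ref{lem:cost}(i) applies. If $v$ is a source or an inner node, then $|I_v|\leq pg\leq k-p$, and $I_v\times J_v$ can be enlarged by $p-1$ rows. If $v$ is a sink, it can be enlarged by $p-1$ columns. So Lemma~\ref{lem:cost}(ii) applies to every $m_v$.
\end{proof}

\paragraph{\textit{Example.}}
From now on, $N_2$ will be built from the block with six sites. Then $K=29$, and $\binom{29}{6}=475020$ copies of $29$ variables each fill a $58\times237510$ matrix. The diagram $\Ga_2$ is a reduced top-dimensional diagram of $G(58,237568)$ whose stratification is a single node.

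\section{The Stratification as an Invariant}

We shall now produce different varieties with the same boundary. Fix $m\geq2$ and put $h=58$ and $w=237510$. Let $\lambda$ be the Young diagram obtained from the staircase $(m+1,m,\dots,1)$ by replacing each box with an $h\times w$ rectangle. Each of the cells
\[
q_i=\big(ih+1,\ (m+1-i)w+1\big),\qquad i=1,\dots,m,
\]
can be added to $\lambda$. For $S\subset[m]$, let $\lambda_S$ be the Young diagram $\lambda\cup\{q_i:i\in S\}$.

Take the rows of $\lambda$ as sources and its columns as sinks. Place a copy of $N_2$ on each rectangle, and add a direct arrow from source to sink at $q_i$ for each $i\in S$. This is an ample network with pattern $\lambda_S$. Call its diagram $\Ga_S$.

\begin{theorem}\label{thm:same}
The $2^m$ diagrams $\Ga_S$ are connected and reduced, lie in the same Grassmannian, and are pairwise inequivalent. The boundaries of $\Ga_S$ are exactly the diagrams $\Ga_{S\setminus i}$ with $i\in S$.
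\end{theorem}

\begin{proof}
The rectangles and added cells are disjoint and have independent weights. By Theorem~\ref{thm:none} and Lemma~\ref{lem:count}, the matrices $C$ are dense in $V_{\lambda_S}$ and $d(\Ga_S)=|\lambda_S|$. Hence $\Ga_S$ is reduced. It is connected because the first source reaches every sink and every source reaches the first sink.

After a reordering of columns, the matrices $(\mathbf 1|C)$ with $C\in V_{\lambda_S}$ form the Schubert cell of shape $\lambda_S$. Thus $X_{\Ga_S}$ is a Schubert variety, and different $S$ give different homology classes. A relabeling of the legs acts through the connected group $GL(n)$ and preserves these classes. Parity leads to a different Grassmannian, since $k\neq n-k$. The diagrams are therefore inequivalent.

Deleting the direct arrow at $q_i$ gives $\Ga_{S\setminus i}$, which is a boundary. For all other edges we apply Lemma~\ref{lem:cost} with $p=2$. Every other arrow is still indispensable to two private entries. For an inner node, $I_v\times J_v$ can be enlarged inside its own $h\times w$ rectangle. For a source, the corresponding row of $\lambda_S$ is no longer than the first row, and the first two rows have equal length. Its rectangle can therefore be enlarged by a row. The same argument with columns covers the sinks, so no other edge is removable.
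\end{proof}

\paragraph{The two conjectures.}
The diagrams $\Ga_{\{1\}},\dots,\Ga_{\{m\}}$ have equal dimension, and each has the single boundary $\Ga_\emptyset$. They are not identical, so (A) is false. Each has two nodes joined by an arrow as its stratification graph, and they are inequivalent, so (B) is false. Equivalence moves preserve $X_\Ga$, so the criterion of \cite[\S4.6]{Gal} fails as well.

\paragraph{Counting strata.}
The failure of (A) also affects a single stratification. That of $\Ga_{[m]}$ is the Boolean lattice, with $\binom mj$ strata in codimension $j$. A recursion which merges strata with equal sets of boundaries first merges all $\Ga_S$ with $|S|=1$, then all those with $|S|=2$, and so on. It returns $m+1$ strata instead of $2^m$.

\section{The Singularities of the On-Shell Form}

A product of $d\log$'s cannot be free of singularities, so we should ask where those of $\Ga_p$ have gone. Let $\Ga$ be reduced, and let $Y_\Ga\to X_\Ga$ be the normalization of $X_\Ga$ in the function field of $T_\Ga$. This is the finite cover on which $\omega_\Ga$ is single-valued.

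We call a subvariety $Z\subset X_\Ga$ a \emph{singular locus} if it is the image of a prime divisor along which $\omega_\Ga$ has a pole, on some smooth projective variety birational to $T_\Ga$ and mapping to $X_\Ga$. Identical diagrams have the same singular loci.

We use one standard fact \cite[Lemma~1.8]{GHK}. Among all divisors on varieties birational to a torus, the invariant form has a pole precisely along the toric ones, which correspond to the primitive cocharacters.

\begin{theorem}\label{thm:loci}
Let $\Ga$ be any reduced diagram.
\begin{itemize}
\item[(a)] The singular loci are exactly the varieties $X_F$, where $F$ is a proper face of the matching polytope.
\item[(b)] The poles of $\omega_\Ga$ on $Y_\Ga$ are in bijection with the reduced facets $F$. They are simple, with residues $\pm\omega_F$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu$ be a primitive cocharacter, $D_\nu$ its toric divisor, and $F$ the face on which $\nu$ is minimal. Every proper face arises in this way. Divide the coordinates \eqref{eq:plucker} by the monomial of a matching in $F$. They become regular along $D_\nu$, and on $D_\nu$ exactly the matchings in $F$ survive. Distinct matchings give distinct monomials, so the restrictions are not all zero. They are the Pl\"ucker coordinates of $F$, and the image of $D_\nu$ is dense in $X_F$. This proves (a).

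Since $Y_\Ga$ is normal and finite over $X_\Ga$, the divisor $D_\nu$ appears on $Y_\Ga$ exactly when $\dim X_F=d(\Ga)-1$. As $\dim X_F\leq d(F)\leq d(\Ga)-1$, this says that $F$ is a reduced facet. A facet has a unique primitive inner normal $\nu$. The characters orthogonal to $\nu$ are the loop variables of $F$, so the pole is simple with residue $\pm\omega_F$.
\end{proof}

Part (b) can be applied again to each residue. The singularity conjecture recorded in \cite{Gal} is therefore correct for successive poles along divisors of these covers. It is false as a description of all singular loci.

\begin{corollary}
The form of $\Ga_p$ has no pole on $Y_{\Ga_p}$. All its singular loci have codimension at least $p$, and they include the $\binom nk$ coordinate points. Its push-forward to the Grassmannian is zero.
\end{corollary}

\begin{proof}
Every proper face lies in some $\Ga_p-e$, so the absence of poles and the bound on the codimension follow from Theorems~\ref{thm:none} and~\ref{thm:loci}. No $\Delta_I$ vanishes identically, so each coordinate point is the variety of a single matching.

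Away from a subset of the Grassmannian of codimension two, $Y_{\Ga_p}$ is smooth. There the push-forward, which is the sum of $\omega_{\Ga_p}$ over the sheets, is holomorphic. It extends to a holomorphic top form on the Grassmannian by Hartogs' theorem, and hence vanishes.
\end{proof}

\paragraph{\textit{Example.}}
Singular loci can distinguish diagrams which share both their variety and their stratification. Choose a private entry $c$ of $N_2$, at $((x,1),(F,1))$, and choose $y\in F$. Let $\Ga_2'$ be $\Ga_2$ with the sources $(x,1)$ and $(y,1)$ exchanged, so that $c$ is shared in $\Ga_2'$. We compare the singular loci which meet the chart $(\mathbf 1|C)$ and lie in $\{c=0\}$. These come from faces containing the matching of the empty family, that is, from deleting arrows.

In $\Ga_2$ it is enough to delete one arrow. The other copies of the block keep their independent tangent spaces, so the resulting locus has codimension at most $29$. In $\Ga_2'$ we must delete an arrow from each of $24$ copies. This forces $48$ private entries to vanish, so every such locus has codimension at least $48$. The two diagrams are therefore not identical, and (A) fails among top-dimensional diagrams too.

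\section{Scope and Closing Remarks}

We end by stating what these results do and do not imply.
\begin{itemize}
\item Non-isomorphic stratification graphs still prove that two diagrams are inequivalent. Isomorphic ones do not prove equivalence, and strata with equal boundaries must be compared by other means before they are merged.
\item By Theorem~\ref{thm:loci}, the singular loci of any reduced diagram can be listed from the face lattice of its matching polytope, which \texttt{bipartiteSUSY} already provides. The non-reduced faces must be kept. No rule which only follows jumps of bounded codimension can replace this, since $p$ is arbitrary in Theorem~\ref{thm:none}.
\item Our examples are large, and we have not tried to minimize them. They do not contradict the list of varieties of $G(3,6)$ found in \cite{BFGW}, but its completeness cannot be justified by the general conjectures.
\item Our boundary measurements are many-to-one. As in \cite{BFGW}, we have kept the form on the individual sheets, where it is non-zero. With the push-forward convention of \cite{LPST}, the form of $\Ga_p$ vanishes. The proof of the corollary shows that a top-dimensional reduced diagram with $0<k<n$ and non-zero push-forward always has a boundary. We have not decided whether (A) and (B) hold for connected diagrams whose boundary measurement is birational.
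\end{itemize}

\end{document}
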